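\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\veps}{\varepsilon}
\newcommand{\hal}{\hat\alpha}
\newcommand{\bG}{\bar G}
\newcommand{\bk}{\bar k}
\newcommand{\bla}{\bar\lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\given}{\,|\,}

\title{Exact asymptotics for spike and slab\\ empirical Bayes credible sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
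We study the spike and slab posterior in the sparse normal means model, when the slab has tail index $\delta>0$ and the weight is fitted by marginal maximum likelihood. For every $q>0$ and every sparsity $s=o(n)$, we find the exact asymptotics of the maximal posterior $d_q$--risk. Next, we prove a zero--one law for credible balls: their coverage tends to one or to zero according as an explicit functional of the true vector is below or above the inflation factor. No excessive-bias condition is assumed. The law gives the exact inflation needed on excessive-bias classes, and in the highly sparse regime the resulting radius is optimal among all honest balls, constant included. Finally, a uniform hyperprior on the weight reproduces the empirical Bayes radius, whereas the usual Beta$(1,n+1)$ hyperprior fails to give coverage on these classes for any constant inflation.
\end{abstract}

\section{Introduction}

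\subsection{Setting}

Consider the normal means model
\begin{equation}\label{model}
X_i=\te_i+\veps_i,\qquad i=1,\ldots,n,
\end{equation}
with independent standard normal $\veps_i$, and write $P_\te$ for the law of $X$. Let $\ell_0[s]$ be the set of vectors of $\RR^n$ with at most $s$ nonzero entries. For $q>0$ and $0<K<n$, put
\[
d_q(\te,\te')=\sum_{i=1}^n|\te_i-\te_i'|^q,\qquad \la_K=\sqrt{2\log(n/K)}.
\]
When $q\le2$, $s\to\infty$ and $s=o(n)$, the minimax $d_q$--risk over $\ell_0[s]$ is $(1+o(1))s\la_s^q$, see \cite{djhs,abdj}.

A confidence ball cannot in general both adapt to an unknown $s$ and cover every sparse vector \cite{nvdg}. Coverage results for Bayesian credible balls in this model therefore restrict the true vector $\te_0$ by a sufficient condition, and multiply the radius by a large constant. This leaves three questions. Which vectors does the ball cover? How much inflation does it need, if any? Could another honest ball be smaller? We answer them for the spike and slab empirical Bayes procedure of Johnstone and Silverman \cite{js}, whose credible sets were studied by Castillo and Szab\'o \cite{cs}.

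\subsection{Spike and slab prior and posterior}

Given a weight $\al\in[0,1]$ and a slab density $\ga$, the prior makes the $\te_i$ independent with law $(1-\al)\delta_0+\al\ga$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and set $g=\phi*\ga$ and $L=g/\phi$. Under the posterior $\Pi_\al[\cdot\given X]$ the coordinates are independent, with laws $\pi_\al(\cdot\given X_i)$, where
\[
\pi_\al(\cdot\given x)=(1-a_\al(x))\delta_0+a_\al(x)\ga_x,\qquad
a_\al(x)=\frac{\al L(x)}{1-\al+\al L(x)},\qquad
\ga_x(u)=\frac{\phi(x-u)\ga(u)}{g(x)}.
\]
We write $\hat\te_\al(x)$ for the median of $\pi_\al(\cdot\given x)$. It vanishes exactly when $|x|$ is at most a threshold $t(\al)$, see \cite{js}.

\subsection{Empirical Bayes choice of $\al$ and credible balls}

The marginal maximum likelihood estimator (MMLE) $\hal$ maximises
\[
\ell_n(\al)=\sum_{i=1}^n\log\big(1-\al+\al L(X_i)\big)\qquad\text{over }\al\in[\al_n,1].
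\]
We treat two versions. The \emph{restricted} MMLE, used in \cite{js,cs}, takes $\al_n$ such that $t(\al_n)=\sqrt{2\log n}$. The \emph{unrestricted} MMLE takes $\al_n=0$.

Let $\hat\te=(\hat\te_{\hal}(X_i))_{i\le n}$ and $v_q=\int d_q(\te,\hat\te)\,d\Pi_{\hal}(\te\given X)$. For fixed $\beta\in(0,1)$, let $r_\beta$ be the $(1-\beta)$--quantile of $d_q(\te,\hat\te)$ under $\Pi_{\hal}[\cdot\given X]$. Throughout, $\hat r$ stands for either $v_q$ or $r_\beta$, and
\[
\cC(M)=\{\te\in\RR^n:\ d_q(\te,\hat\te)\le M\hat r\},\qquad M>0.
\]
With $\hat r=r_\beta$ and $M=1$, this is the ordinary credible ball of level $1-\beta$.

\subsection{Motivating results}

The two facts below concern the restricted MMLE, the slab $\ga(x)\propto(1+|x|)^{-1-\delta}$, and $2\delta<q\le2$. Theorem numbers refer to the arXiv version of \cite{cs}.

\medskip\noindent\emph{Fact 1 (\cite{cs}, Theorem 1).} If $\log^2n\lesssim s=o(n)$, the expected posterior $d_q$--loss is at most $Cs\log^{q/2}(n/s)$ on $\ell_0[s]$, for some constant $C$.

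\medskip
A vector $\te$ satisfies the \emph{excessive-bias restriction} at level $\ell$, with constants $A,C_q,D_q>0$, if
\begin{equation}\label{EB}
\sum_{i:\,|\te_i|<A\la_\ell}|\te_i|^q\le D_q\,\ell\log^{q/2}(n/\ell),\qquad
m:=\big|\{i:\ |\te_i|\ge A\la_\ell\}\big|\ge \ell/C_q.
\end{equation}

\noindent\emph{Fact 2 (\cite{cs}, Theorem 3).} Let $A>1$ and $s=o(n)$. Consider the vectors of $\ell_0[s]$ that satisfy \eqref{EB} for some $\log^2n\le\ell\le s$. On this set, $\cC(M)$ has adaptive size, and its coverage tends to one provided
\begin{equation}\label{Mold}
M>192\,c_0\,(2^qC_qD_q+1)(2^{q-1}\vee1)\,\frac{q-\delta}{\delta},
\end{equation}
where $c_0\ge1$ is a further constant.

\subsection{Brief overview of related results}

Posterior rates for spike and slab priors were obtained in \cite{cv} for hierarchical Bayes, and in \cite{cm} for empirical Bayes with $q=2$. The latter paper reaches $s\ll\log^2n$ by modifying $\hal$. Coverage of inflated balls under excessive-bias conditions was proved for the horseshoe in \cite{vsv}. Belitser and Nurushev \cite{bn} proved it for a prior with data-centred Gaussian slabs, with oracle radii and general noise. All these results hold up to constant factors.

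Exact constants are known in neighbouring problems. Song \cite{song} shows that continuous shrinkage priors with very heavy tails contract with a constant arbitrarily close to the minimax one for $q=1,2$. His adaptive version of this result bounds the size of the signals. Abraham, Castillo and Roquain \cite{acr} determine the sharp multiple testing risk and show that the empirical Bayes spike and slab procedure attains it. Sums of Gaussian tail probabilities like those in \eqref{Nb} below play a central role there. Nickl and Szab\'o \cite{ns} construct a sharp confidence ball for self-similar functions. We are not aware of an earlier exact criterion for the coverage of a sparse credible ball.

Our proofs locate $\hal$ through the sign and the moments of the score, a method due to \cite{js}. That the null coordinates produce a radius of the right order was shown in \cite{cs}. Here we prove that they account for the whole radius and compute their contribution.

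\subsection{Outline and notation}

\emph{Outline and summary of main results.} Section \ref{sec:main} states the results. Theorem \ref{thm:risk} replaces Fact 1 by an asymptotic equality. Theorem \ref{thm:law}, our main result, replaces Fact 2 by a zero--one law, and Corollary \ref{cor:EB} gives the exact form of \eqref{Mold}. Theorem \ref{thm:lb} is a matching lower bound for all confidence balls, and Theorem \ref{thm:hb} treats hierarchical Bayes. A short discussion follows in Section \ref{sec:disc}. Sections \ref{sec:prelim}--\ref{sec:risk} contain the proofs.

\medskip\noindent\emph{Notation.} We write $x_n\lesssim y_n$ for $x_n=O(y_n)$, $x_n\asymp y_n$ if also $y_n\lesssim x_n$, $x_n\ll y_n$ for $x_n=o(y_n)$, and $x_n\sim y_n$ for $x_n/y_n\to1$. Constants $c,C$ may change between occurrences. They may depend on the slab and on fixed exponents. The symbol $o_P$ refers to $P_{\te_0}$, and $E_\mu$ is the expectation for one observation $X\sim\mathcal N(\mu,1)$.

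\section{Main results}\label{sec:main}

\subsection{Slab distributions}

We assume throughout that $\ga$ is symmetric, positive, continuous, nonincreasing on $[0,\infty)$, and regularly varying at infinity with index $-1-\delta$ for some $\delta>0$. This covers the slabs in Facts 1 and 2, all Student densities, and in particular the Cauchy density ($\delta=1$). Define
\[
\bG(t)=\int_{|u|>t}\ga(u)\,du,\qquad W_q(t)=\frac1{\bG(t)}\int_{|u|\le t}|u|^q\ga(u)\,du.
\]
The function $W_q$ is increasing and regularly varying. By Karamata's theorem, as $t\to\infty$,
\begin{equation}\label{Wq}
\frac{W_q(t)}{t^q}\to\frac{\delta}{q-\delta}\quad\text{if }q>\delta,\qquad
\frac{W_q(t)}{t^q}\to\infty\quad\text{if }q\le\delta.
\end{equation}
For $0<\al\le1/2$, let $\tau(\al)>0$ solve $a_\al(\tau)=1/2$, and put
\[
\ka(\al)=n\al\,\bG(\tau(\al)),\qquad \ka(0)=0,\qquad k_n=\ka(\al_n).
\]
Thus $k_n=0$ for the unrestricted MMLE. For the restricted MMLE, we check in Section \ref{sec:moments} that
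\begin{equation}\label{kn}
k_n\sim\frac2\delta\sqrt{\frac{\log n}{\pi}}.
\end{equation}

\subsection{Exact risk of the integrated posterior}

\begin{thm}\label{thm:risk}
Let $q>0$ and $1\le s=o(n)$. For both versions of the MMLE,
\[
\sup_{\te_0\in\ell_0[s]}E_{\te_0}\int d_q(\te,\te_0)\,d\Pi_{\hal}(\te\given X)\ \sim\ \max\big\{s\la_s^q+k_nW_q(\la_s),\ sW_q(\la_s)\big\}.
\]
\end{thm}

For the unrestricted MMLE and $q>\delta$, the right side is equivalent to
\[
\max\Big(1,\frac\delta{q-\delta}\Big)\,s\la_s^q.
\]
So the posterior attains the order $s\la_s^q$ if and only if $q>\delta$, and it attains the constant $1$ if and only if $q\ge2\delta$. For instance, the Cauchy slab gives the quadratic risk $(2+o(1))s\log(n/s)$ at every sparsity $s=o(n)$. The restricted MMLE has the same order exactly when $s\gtrsim\sqrt{\log n}$, and the same constant when $s\gg\sqrt{\log n}$. Theorem \ref{thm:risk} is proved in Section \ref{sec:risk}.

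\subsection{A zero--one law for adaptive credible sets}

For $\te\in\RR^n$ and $0<K<n$, set
\begin{equation}\label{Nb}
N_\te(K)=\sum_{i=1}^n\Phi(|\te_i|-\la_K),\qquad
b_\te(K)=\sum_{i=1}^n|\te_i|^q\,\Phi(\la_K-|\te_i|).
\end{equation}
Roughly, $N_\te(K)$ counts the signals found by thresholding at $\la_K$, and $b_\te(K)$ is the loss due to those that are missed.

\begin{lem}\label{lem:k}
There is a unique $k(\te)\in[0,n)$ such that $N_\te(K)>K$ for $0<K<k(\te)$ and $N_\te(K)<K$ for $k(\te)<K<n$. If $\te\ne0$, then $k(\te)>0$ and $N_\te(k(\te))=k(\te)$. If $\te\in\ell_0[s]$, then $k(\te)\le2s$.
\end{lem}

We call $\bk=\bk(\te)=k(\te)\vee k_n$ the \emph{effective sparsity} of $\te$. When it is positive, we write $\bla=\la_{\bk}$ and
\[
b_q(\te)=b_\te(\bk),\qquad R_q(\te)=\bk\,W_q(\bla),\qquad \rho_q(\te)=\frac{b_q(\te)}{R_q(\te)}.
\]

\begin{thm}\label{thm:law}
Let $q>0$, and let $\te_0\in\RR^n$ be any sequence of vectors with $\bk(\te_0)\to\infty$ and $\bk(\te_0)=o(n)$. The following holds for both versions of the MMLE and both choices of $\hat r$.
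\begin{enumerate}
\item[(i)] If $\rho_q(\te_0)$ is bounded, then
\[
\hat r=(1+o_P(1))R_q(\te_0),\qquad d_q(\hat\te,\te_0)=b_q(\te_0)+o_P(R_q(\te_0)).
\]
\item[(ii)] For every $M>0$,
\[
P_{\te_0}\big(\te_0\in\cC(M)\big)\to
\begin{cases}
1&\text{if }\ \limsup_n\rho_q(\te_0)<M,\\
0&\text{if }\ \liminf_n\rho_q(\te_0)>M.
\end{cases}
\]
\end{enumerate}
\end{thm}

The proof is in Section \ref{sec:cs}. For the restricted MMLE, $\bk\to\infty$ is automatic by \eqref{kn}. The theorem then applies to \emph{every} sequence in $\ell_0[s]$ with $s=o(n)$, and also to vectors without any zero entry, as long as $k(\te_0)=o(n)$. Since the sequence is arbitrary, the conclusions are uniform over any class on which the hypotheses are uniform.

\begin{remark}
Let $q>\delta$ and $\sqrt{\log n}\ll s\ll n$. Suppose that $\te_0$ has $s$ entries equal to $\la_s+x$, with $x$ fixed, and that the others vanish. Then $N_{\te_0}(cs)\sim s\Phi(x)$ for each $c>0$, so $\bk\sim s\Phi(x)$ and
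\[
\rho_q(\te_0)\to\frac{q-\delta}{\delta}\,\frac{\Phi(-x)}{\Phi(x)}.
\]
The coverage of the \emph{uninflated} ball tends to one if $\Phi(x)>1-\delta/q$, and to zero if $\Phi(x)<1-\delta/q$. For the Cauchy slab and $q=2$, the transition is at signal height $\sqrt{2\log(n/s)}$.
\end{remark}

\subsection{Excessive-bias conditions: exact inflation and optimality}

In this subsection the MMLE is the restricted one. Let $\Theta[s]$ be the set of $\te\in\ell_0[s]$ that satisfy \eqref{EB} for some integer $1\le\ell\le s$.

\begin{cor}\label{cor:EB}
Let $q>\delta$ and $\sqrt{\log n}\ll s\ll n$. For $A\ge1$, put
\[
M^*=\frac{q-\delta}\delta\cdot\frac{2^{-q/2}C_qD_q+1-p}{p},\qquad\text{where }p=1\text{ if }A>1\text{ and }p=\tfrac12\text{ if }A=1.
\]
Then $\inf_{\te_0\in\Theta[s]}P_{\te_0}(\te_0\in\cC(M))$ tends to one if $M>M^*$ and to zero if $M<M^*$. Moreover $\hat r\asymp\tilde m\log^{q/2}(n/\tilde m)$ with probability tending to one uniformly on $\Theta[s]$, where $\tilde m=m\vee k_n$ and $m$ is as in \eqref{EB}. If $A<1$, the infimum tends to zero for every $M$.
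\end{cor}

For $q=2$ and $A>1$, the exact factor is $\frac12C_2D_2$ times $(2-\delta)/\delta$, against at least $384(4C_2D_2+1)$ times $(2-\delta)/\delta$ in \eqref{Mold}. When $s\gg\log^2n$, the proof shows that $M^*$ is also exact on the smaller class of Fact 2.

Theorem \ref{thm:law} suggests working directly with the classes
\[
\Theta_D=\big\{\te\in\RR^n:\ \bk(\te)\le s,\ \ b_q(\te)\le D\,\bk\,\bla^q\big\},\qquad s=o(n).
\]
If $q>\delta$ and $M=(1+\eta)D(q-\delta)/\delta$ with $\eta>0$, then $\cC(M)$ has coverage tending to one uniformly on $\Theta_D$, and its radius there is $(1+\eta+o_P(1))D\bk\bla^q$. The next theorem shows that no procedure can lower the constant $D$.

\begin{thm}\label{thm:lb}
Let $q,D>0$ and $s=o(n)$. Let $k$ be a sequence of integers with $k_n\le k\le s/2$ and
\begin{equation}\label{range}
k\la_k^q=o\big(n^{1-(q\wedge2)/4}\big).
\end{equation}
Let $\te^\circ$ have $k$ entries of modulus at least $2\la_k$, the others being zero. If statistics $\tilde\te,\tilde r$ satisfy
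\[
\liminf_n\inf_{\te\in\Theta_D}P_\te\big(d_q(\te,\tilde\te)\le\tilde r\big)\ge1-\beta,
\]
then for every $\eta\in(0,1)$,
\[
\liminf_nP_{\te^\circ}\big(\tilde r\ge(1-\eta)D\,k\la_k^q\big)\ge1-\beta.
\]
\end{thm}

Here $\bk(\te^\circ)\sim k$, so the two bounds match. Theorem 4 of \cite{cs} shows for $q=2$ that the excessive-bias constants cannot be relaxed by diverging factors. Theorem \ref{thm:lb} shows that, at a given radius, $D$ cannot be increased by any factor larger than one. Corollary \ref{cor:EB} and Theorem \ref{thm:lb} are proved in Section \ref{sec:eb}.

\begin{remark}
The tail of the slab can replace the inflation. The ordinary credible ball is honest on $\Theta_D$ if $\delta>qD/(1+D)$, and its radius approaches the optimal one as $\delta$ decreases to this value. If $\ga(x)\sim cx^{-1-q}$, then $W_q(t)\sim qt^q\log t$. The ordinary ball is then honest on every class $\Theta_D$, with radius $(q/2+o_P(1))\,\bk\bla^q\log\log(n/\bk)$. By Theorem \ref{thm:lb}, some diverging factor is unavoidable for such a statement.
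\end{remark}

\subsection{Hierarchical Bayes credible sets}

The discussion in \cite{cs} raises the question whether hierarchical Bayes behaves in the same way. Give $\al$ the prior Beta$(1,c_n)$, with $1\le c_n\lesssim n$. Let $\hat\te^H$ be the coordinatewise posterior median, and let $v_q^H$ be the posterior mean of $d_q(\te,\hat\te^H)$. In the next statement $\bk$, $R_q$, $b_q$ and $\rho_q$ are defined with $k_n=0$.

\begin{thm}\label{thm:hb}
Let $q>0$. Suppose that $\bk(\te_0)\to\infty$, $\bk(\te_0)=o(n)$ and that $\rho_q(\te_0)$ is bounded. Then
\[
v_q^H=\Big(\frac{n\bG(\bla)}{n\bG(\bla)+c_n}+o_P(1)\Big)R_q(\te_0),\qquad
d_q(\hat\te^H,\te_0)=b_q(\te_0)+o_P(R_q(\te_0)).
\]
\end{thm}

For the uniform prior ($c_n=1$) the fraction tends to one, and the ball of radius $Mv_q^H$ follows the law of Theorem \ref{thm:law} along these sequences. For the prior Beta$(1,n+1)$ of \cite{cv}, the fraction tends to zero. Coverage then tends to zero \emph{for every $M$} if $\rho_q(\te_0)$ also stays away from zero. By the proof of Corollary \ref{cor:EB}, each of its classes with $A\ge1$ contains such a sequence. The proof of Theorem \ref{thm:hb} is in Section \ref{sec:hb}.

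\section{Discussion}\label{sec:disc}

The credible ball does not measure the error of its centre. Its radius comes from the null coordinates, which together receive $W_q(\bla)$ for each detected signal. The error comes from the signals that are missed. The ball covers when the first quantity exceeds the second, and the tail of the slab fixes the balance. A hyperprior that pushes $\al$ down by a logarithmic factor leaves the error unchanged to first order, but it makes the radius negligible.

The results are first-order statements as $\log(n/\bk)\to\infty$, and convergence may be slow. We do not treat the critical case $\rho_q(\te_0)\to M$ or the dense regime $\bk\asymp n$. Optimality of the radius is claimed only in the range \eqref{range}. For $q=2$ this range ends at $k\la_k^2\asymp\sqrt n$, where confidence sets based on risk estimation become competitive \cite{nvdg,bn}.

\section{Preliminaries to the proofs}\label{sec:prelim}

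\subsection{General properties of the posterior}

We use three standard facts on regular variation, from \cite[Theorems 1.5.2, 1.5.6 and 1.5.11]{bgt}. First, $\ga(x+z)/\ga(x)\to1$ as $x\to\infty$, for each $z$. Second, Potter's bound gives $\ga(x+z)\le C(1+|z|)^\nu\ga(x)$ for all real $x,z$, with $\nu=2+\delta$. Third, Karamata's theorem gives \eqref{Wq} and $\bG(t)\sim2t\ga(t)/\delta$, and shows that $U_r(t)=\int_{|u|\le t}|u|^r\ga(u)du$ is regularly varying for each $r>0$.

Integrating the first two facts against $\phi$ gives $g\asymp\ga$ on $\RR$, $g\sim\ga$ at infinity, and
\begin{equation}\label{potter}
g(x+z)\le C(1+|z|)^\nu g(x),\qquad \ga_x(x+z)\le C(1+|z|)^\nu\phi(z).
\end{equation}
Hence $\int|u-x|^r\ga_x(u)du\le C$, and $\omega_r(x):=\int|u|^r\ga_x(u)du\le C(1+|x|)^r$. By \eqref{Wq}, $W_r(t)\gtrsim t^r$.

The function $L(x)=\int\cosh(xu)e^{-u^2/2}\ga(u)du$ is even and increases on $[0,\infty)$ from $L(0)<1$ to infinity. So $\tau(\al)$ is well defined and decreasing, and $L(\tau(\al))=(1-\al)/\al$. Also, $a_\al(x)$ increases with $\al$. Put
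\[
V_r(\al,x)=\int|u-\hat\te_\al(x)|^r\,d\pi_\al(u\given x).
\]

\begin{lem}\label{lem:post}
Let $r>0$, $x\in\RR$, $\al\in[0,1]$ and $a=a_\al(x)$.
\begin{enumerate}
\item[(a)] We have $|\hat\te_\al(x)|\le|x|+C$. If $a\le1/2$, then $\hat\te_\al(x)=0$. If $a\ge3/4$, then $|\hat\te_\al(x)-x|\le C$.
\item[(b)] We have
\begin{align}
|V_r(\al,x)-a\,\omega_r(x)|&\le Ca^2(1+|x|)^r,\label{V1}\\
V_r(\al,x)&\le Ca+Ca(1-a)(1+|x|)^r.\label{V2}
\end{align}
\item[(c)] For $\al>0$ small enough and $\tau=\tau(\al)$,
\begin{equation}\label{step}
\big|a-\ind{|x|>\tau}\big|\le C\exp\big(-\tau\,\big||x|-\tau\big|/3\big).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{potter}, $\ga_x$ gives mass more than $2/3$ to $[x-C,x+C]$ for a suitable $C$. So $[-|x|-C,|x|+C]$ has posterior mass more than $1/2$, and so has $[x-C,x+C]$ if $a\ge3/4$. If $a\le1/2$, each open half-line has mass less than $1/2$.

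(b) If $a\le1/2$, then $V_r=a\omega_r$ and both bounds hold. In all cases $V_r$ and $\omega_r$ are at most $C(1+|x|)^r$. This gives \eqref{V1} for $a>1/2$ and \eqref{V2} for $1/2<a<3/4$. If $a\ge3/4$, part (a) gives $V_r\le C(1-a)(1+|x|)^r+C$.

(c) Let $d=||x|-\tau|$. Since $a/(1-a)=L(x)/L(\tau)$, the left side is at most the smaller of $L(x)/L(\tau)$ and its inverse. By \eqref{potter} this is at most $C(1+d)^\nu e^{-|x^2-\tau^2|/2}\le Ce^{\nu d-\tau d/2}$. Take $\tau\ge6\nu$.
\end{proof}

\subsection{Moments at very small signals}\label{sec:moments}

\begin{lem}\label{lem:mom}
Let $\al\to0$, $\tau=\tau(\al)$ and $h=\al\bG(\tau)=\ka(\al)/n$. Then $h\sim2\tau\phi(\tau)/\delta$. For fixed $r\ge0$ (with $r>0$ in the second relation), uniformly over $|\mu|\le\tau^{-\delta-3}$,
\[
\al-E_\mu a_\al(X)\sim h,\qquad
E_\mu[a_\al\omega_r(X)]\sim hW_r(\tau),\qquad
E_\mu[a_\al(X)^2(1+|X|)^r]\lesssim h\tau^{r-2}.
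\]
\end{lem}

\begin{proof}
The first claim follows from $\al\sim\phi(\tau)/g(\tau)$ and $\bG(\tau)\sim2\tau g(\tau)/\delta$. The others rest on the identity
\begin{equation}\label{ident}
a_\al\phi=\frac{\al}{1-\al}(1-a_\al)g
\end{equation}
and on the following consequence of \eqref{potter} and \eqref{step}:
\begin{equation}\label{edge}
\int\big|a_\al(x)-\ind{|x|>\tau}\big|(1+|x|)^rg(x)\,dx\lesssim\tau^rg(\tau)\int_0^\infty e^{-\tau y/3}(1+y)^{\nu+r}dy\lesssim\tau^{r-2}\bG(\tau).
\end{equation}

\emph{The case $\mu=0$.} By \eqref{ident}, $\al-E_0a_\al=\frac\al{1-\al}(\int a_\al g-\al)$. By \eqref{edge}, $\int a_\al g\sim\bG(\tau)$, while $\al=o(\bG(\tau))$. This proves the first relation. The third follows from \eqref{ident} and \eqref{edge}, because $a(1-a)\le\min(a,1-a)$. For the second, the same two displays give
\[
\frac{1-\al}\al E_0[a_\al\omega_r]=\int|u|^r\ga(u)P(|u+\veps_1|\le\tau)\,du+O(\tau^{r-2}\bG(\tau)).
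\]
For each $\eta\in(0,1)$, the integral lies between $(1-o(1))U_r((1-\eta)\tau)$ and $U_r((1+\eta)\tau)+o(1)$. By regular variation it is equivalent to $U_r(\tau)=\bG(\tau)W_r(\tau)$, which dominates the remainder.

\emph{The case $\mu\ne0$.} Let $f$ be even with $0\le f\le a_\al(1+|x|)^r$. Then $E_\mu f=E_0[f(X)e^{-\mu^2/2}\cosh(\mu X)]$, and $|e^{-\mu^2/2}\cosh(\mu x)-1|\le\mu^2(1+x^2)e^{|x|/\tau}$. By \eqref{ident},
\[
|E_\mu f-E_0f|\lesssim\mu^2\al\int(1-a_\al(x))(1+|x|)^{r+2}e^{|x|/\tau}g(x)\,dx\lesssim\mu^2\al\tau^{r+2},
\]
where we used $1-a_\al(x)\le Ce^{-\tau|x|/6}$ for $|x|>2\tau$. Since $\bG(\tau)\ge\tau^{-\delta-1}$ eventually, the error is $O(h\tau^{r-2})$. This preserves all three relations.
\end{proof}

The map $\ka$ is continuous and strictly increasing. We denote its inverse by $K\mapsto\al[K]$. The first claim of Lemma \ref{lem:mom} gives, as $K/n\to0$,
\begin{equation}\label{tauK}
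\tau(\al[K])^2=\la_K^2+2\log\la_K+O(1).
\end{equation}

To check \eqref{kn}, let $t=\sqrt{2\log n}$. The equation $t(\al_n)=t$ means that $a_{\al_n}(t)\int_0^\infty\ga_t=1/2$. The integral tends to one by \eqref{potter}, so $a_{\al_n}(t)\to1/2$. Hence $\al_nL(t)\to1$, and $\tau(\al_n)\sim t$ by \eqref{step}. It follows that $k_n\sim n\bG(t)/L(t)\sim2tn\phi(t)/\delta$, which is \eqref{kn}.

\subsection{The likelihood equation}

The function $\ell_n$ is almost surely strictly concave, with derivative $\sum_iB(X_i,\al)$, where
\[
B(x,\al)=\frac{L(x)-1}{1-\al+\al L(x)}
\]
is nonincreasing in $\al$. For $0<\al<1$, set
\[
\Psi(\al)=\sum_{i=1}^n(a_\al(X_i)-\al)=\al(1-\al)\ell_n'(\al).
\]
If $\Psi(\al)>0$, then $\hal>\al$. The converse holds for $\al\ge\al_n$. If $\al_n<\hal<1$, then $\Psi(\hal)=0$.

The next bound holds for every data set. It replaces the deviation inequalities that are usually needed to keep $\hal$ from being too small.

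\begin{lem}\label{lem:kkt}
Fix $\eta,r>0$. If $K/n$ is small enough, then
\[
\sum_{i=1}^n(1-a_{\hal}(X_i))(1+|X_i|)^r\ind{|X_i|>(1+\eta)\la_K}\le K.
\]
\end{lem}

\begin{proof}
The left side vanishes if $\hal=1$. Otherwise $\ell_n'(\hal)\le0$. Since $(1-a_\al)L=(1-\al)\{1+(1-\al)B(\cdot,\al)\}$, we get $\sum_i(1-a_{\hal}(X_i))L(X_i)\le n$. By \eqref{potter}, $L(x)\ge c(1+|x|)^{-\nu}e^{x^2/2}$. For $|x|>(1+\eta)\la_K$ and $\la_K$ large, this exceeds $(1+|x|)^re^{\la_K^2/2}=(1+|x|)^rn/K$.
\end{proof}

\subsection{The effective sparsity}

\begin{proof}[Proof of Lemma \ref{lem:k}]
With $\la=\la_K$,
\[
\frac{N_\te(K)}K=\frac1n\sum_{i=1}^n\int_{-\infty}^{|\te_i|}e^{\la y}\phi(y)\,dy.
\]
This is a convex function of $\la\ge0$, and it is less than one at $\la=0$. If $\te=0$, it is decreasing, and $k(\te)=0$. If $\te\ne0$, it tends to infinity, so it crosses the level one exactly once. For $\te\in\ell_0[s]$ we have $N_\te(K)\le s+n\Phi(-\la_K)\le s+K/2$, so $k(\te)\le2s$.
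\end{proof}

Weak coordinates contribute little to $N_\te$. Indeed $n\Phi(1/\la_K-\la_K)\lesssim K/\la_K$, and $\Phi(\mu-\la)\le\mu^q\la^q\Phi(-\la/2)$ for $1/\la<\mu\le\la/2$. Hence, uniformly in $\te$ as $K/n\to0$,
\begin{equation}\label{weak}
\sum_{i:\,|\te_i|\le\la_K/2}\Phi(|\te_i|-\la_K)\le o(K)+o(\la_K^{-q})\sum_{i:\,|\te_i|\le\la_K/2}|\te_i|^q.
\end{equation}
We also use that $K\mapsto K\la_K^q$ increases on $(0,ne^{-q/2})$, and that $\la_{cK}-\la_K\to0$ for fixed $c>0$ as $K/n\to0$.

\section{Proofs for credible sets}\label{sec:cs}

We write $\te_i$ for the entries of $\te_0$.

\subsection{Score, radius and loss at a given level}

Let $K\to\infty$ with $K=o(n)$, and put $\la=\la_K$, $N=N_{\te_0}(K)$, $b=b_{\te_0}(K)$ and $W_r=W_r(\la)$. Call a deterministic sequence $\al$ \emph{admissible} if $K\lesssim n\al\lesssim K/\bG(\la)$. Then $\log(1/\al)=\la^2/2+O(\log\la)$. Since $\log L(\tau)=\tau^2/2+O(\log\tau)$, it follows that
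\begin{equation}\label{adm}
\tau(\al)=\la+O(\la^{-1}\log\la),\qquad \ka(\al)\sim n\al\bG(\la)=O(K).
\end{equation}
By \eqref{tauK}, $\al[cK]$ is admissible for each fixed $c>0$.

\begin{prop}\label{prop}
Suppose that $N\le K$ and $b\lesssim KW_q$. For every admissible $\al$,
\begin{equation}\label{P1}
\Psi(\al)=N-\ka(\al)+o_P(K).
\end{equation}
Let $\al_-\le\al_+$ be admissible and let $r>0$. Then, uniformly over $w_1,\ldots,w_n\in[\al_-,\al_+]$,
\begin{gather}
\ka(\al_-)W_r-o_P(KW_r)\le\sum_{i=1}^nV_r(w_i,X_i)\le\ka(\al_+)W_r+o_P(KW_r),\label{P2}\\
\sum_{i=1}^n|\hat\te_{w_i}(X_i)-\te_i|^q=b+o_P(KW_q).\label{P3}
\end{gather}
In particular the $w_i$ may depend on the data.
\end{prop}

\begin{proof}
For \eqref{P1} we take $\al_-=\al_+=\al$. Write $a_\pm=a_{\al_\pm}$ and $p_i=\Phi(|\te_i|-\la)$.

\medskip\noindent\emph{Step 1, three groups of coordinates.} Let
\[
I_1=\{i:|\te_i|\le\la^{-\delta-4}\},\quad
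I_2=\{i:\la^{-\delta-4}<|\te_i|\le\la-\la^{2/3}\},\quad
I_3=\{i:|\te_i|>\la-\la^{2/3}\}.
\]
An index outside $I_1$ contributes at least $\la^{-q(\delta+4)}/2$ to $b$ if $|\te_i|\le\la$, and at least $1/2$ to $N$ otherwise. So $|I_2\cup I_3|\le K\la^C$ for large $n$. As $K/n=e^{-\la^2/2}$, we get $|I_1|\sim n$ and $\al_+|I_2\cup I_3|=o(K)$.

On $I_1$, Lemma \ref{lem:mom} applies, and $\sum_{I_1}p_i\le n\Phi(1/\la-\la)=o(K)$.

On $I_2$, we have $p_i\le e^{-\la}$. Using \eqref{step} when $|\veps_i|\le\la^{2/3}/2$, and the Gaussian tail bound otherwise, we also have $E[a_+(X_i)(1+|X_i|)^r]\le e^{-\la}$ for large $n$. Therefore, for each $r\ge0$,
\begin{equation}\label{I2}
\sum_{I_2}p_i=o(K),\qquad \sum_{I_2}E[a_+(X_i)(1+|X_i|)^r]=o(K).
\end{equation}

On $I_3$, we compare the posterior with hard thresholding. Let
\[
\chi(x)=\ind{|x|>\la},\qquad T(x)=\max_\pm|a_\pm(x)-\chi(x)|,
\]
so that $|a_w-\chi|\le T$ for all $w\in[\al_-,\al_+]$. We claim that, for each $r\ge0$ and uniformly over $i\in I_3$,
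\begin{equation}\label{I3}
E\chi(X_i)\sim p_i,\qquad
E[T(X_i)(1+|X_i|)^r]=o(\la^rp_i),\qquad
E[(\chi+T)(X_i)(1+|\veps_i|)^r]\lesssim\la^{2r/3}p_i.
\end{equation}
The first relation holds because $0\le E\chi(X_i)-p_i\le\Phi(-\la)$ and $p_i\ge\Phi(-\la^{2/3})$.

For the second, put $y=(\la-|\te_i|)_+\le\la^{2/3}$. Mills' ratio gives $\phi(y)\lesssim\la^{2/3}p_i$. So the density of $|X_i|$ at distance $z$ from $\la$ is at most
\[
2\phi(y)e^{yz}\lesssim\la^{2/3}p_i\,e^{\la^{2/3}z}.
\]
By \eqref{step} and \eqref{adm}, $T\le Ce^{-\la z/4}$ at such a point when $z\ge\la^{-3/4}$, and $T\le1$ always. The expectation is thus at most a multiple of
\[
\la^{r+2/3}p_i\Big(\la^{-3/4}+\int_{\la^{-3/4}}^\infty(1+z)^re^{-\la z/4+\la^{2/3}z}dz\Big)\lesssim\la^{r-1/12}p_i.
\]
For the third, the event $|\veps_i|\le2\la^{2/3}$ is handled by the first two relations. Its complement contributes $o(\Phi(-\la^{2/3}))=o(p_i)$.

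\medskip\noindent\emph{Step 2, the score.} By Step 1, $\sum_{I_3}p_i=N-o(K)$. The groups $I_1,I_2,I_3$ contribute $-(1+o(1))\ka(\al)$, $o(K)$ and $N+o(K)$ to $E\Psi(\al)$, respectively. The variance of $\Psi(\al)$ is at most $\sum_iEa_\al(X_i)^2=O(K)$. Chebyshev's inequality gives \eqref{P1}.

\medskip\noindent\emph{Step 3, the radius.} On $I_1$, by \eqref{V1} and monotonicity in the weight,
\[
a_-\omega_r(X_i)-Ca_+(X_i)^2(1+|X_i|)^r\le V_r(w_i,X_i)\le a_+\omega_r(X_i)+Ca_+(X_i)^2(1+|X_i|)^r.
\]
By Lemma \ref{lem:mom}, $\sum_{I_1}a_\pm\omega_r(X_i)$ has mean $(1+o(1))\ka(\al_\pm)W_r$ and variance $O(K\la^{2r-2})$. The error terms have total mean $O(K\la^{r-2})$.

On $I_2$, \eqref{V2} gives $V_r(w_i,X_i)\le Ca_+(X_i)(1+|X_i|)^r$, and \eqref{I2} applies.

On $I_3$, \eqref{V2} gives $V_r(w_i,X_i)\le C\chi(X_i)+CT(X_i)(1+|X_i|)^r$. By \eqref{I3}, these bounds have total mean $o(K\la^r)$. Since $\la^r\lesssim W_r$, this proves \eqref{P2}.

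The upper bounds on $I_1$ and $I_2$ did not use $w_i\ge\al_-$. Hence we also have
\begin{equation}\label{P4}
\sup_{w\le\al_+}\sum_{I_1\cup I_2}V_q(w,X_i)\le\ka(\al_+)W_q+o_P(KW_q).
\end{equation}

\noindent\emph{Step 4, the loss.} Let $Z=\sum_i|\te_i|^q(1-\chi(X_i))$. For $\mu\ge0$, log-concavity of $\Phi$ gives $\Phi(-\la-\mu)/\Phi(\la-\mu)\le\Phi(-\la)/\Phi(\la)$. So $EZ=(1+o(1))b$. At most $2K$ entries exceed $2\la$ in modulus, whence
\[
\operatorname{Var}Z\le(2\la)^qb+2K\sup_{\mu>2\la}\mu^{2q}\Phi(\la-\mu)=O(KW_q^2).
\]
Therefore
\begin{equation}\label{Z}
Z=b+o_P(KW_q).
\end{equation}
It remains to bound $\Delta_i=\big||\hat\te_{w_i}(X_i)-\te_i|^q-|\te_i|^q(1-\chi(X_i))\big|$.

On $I_1\cup I_2$, the median is zero unless $a_+(X_i)>1/2$. By Lemma \ref{lem:post}(a),
\[
\Delta_i\le|\te_i|^q\chi(X_i)+Ca_+(X_i)^2\{\la^q+(1+|X_i|)^q\}.
\]
The first terms have total mean at most $4b\,\Phi(-\la^{2/3})$. The second terms have total mean $o(K\la^q)$, by Lemma \ref{lem:mom} and \eqref{I2}.

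On $I_3$, suppose first that $T(X_i)<1/4$. Then either $\chi(X_i)=0$ and $\Delta_i=0$, or $\chi(X_i)=1$ and $\Delta_i\le C(1+|\veps_i|)^q$. If $T(X_i)\ge1/4$, we use $\Delta_i\le C(1+|X_i|+|\veps_i|)^q$. In all cases
\[
\Delta_i\le C(\chi+T)(X_i)(1+|\veps_i|)^q+CT(X_i)(1+|X_i|)^q.
\]
By \eqref{I3}, the total mean is $o(K\la^q)$. None of these bounds depends on the $w_i$, so \eqref{P3} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:law}}

\emph{Step 1, location of $\hal$ when $\rho_q(\te_0)$ is bounded.} Take $K=\bk(\te_0)$. By Lemma \ref{lem:k}, $N\le K$, so Proposition \ref{prop} applies. Fix $\eta\in(0,1)$ and let $\al_\pm=\al[(1\pm\eta)K]$.

By \eqref{P1}, $\Psi(\al_+)\le-\eta K+o_P(K)$, and $\al_+>\al_n$. So $\hal\le\al_+$ with probability tending to one. If $K=k_n$, then $\hal\ge\al_n>\al_-$. Otherwise $N=K$, so $\Psi(\al_-)=\eta K+o_P(K)$, and $\hal>\al_-$ with probability tending to one.

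\medskip\noindent\emph{Step 2, proof of (i).} Apply \eqref{P2} and \eqref{P3} with $w_i=\hal$, and let $\eta\to0$. This gives the claim on the loss, as well as $v_r=(1+o_P(1))KW_r$ for every $r>0$, where $v_r=\sum_iV_r(\hal,X_i)$.

For the quantile we use Chebyshev's inequality under the posterior, as in \cite{vsv,cs}. The posterior variance of $d_q(\te,\hat\te)$ is at most $v_{2q}$. Moreover $KW_{2q}\le K\la^qW_q=o(K^2W_q^2)$. Hence $|r_\beta-v_q|\lesssim v_{2q}^{1/2}=o_P(KW_q)$.

\medskip\noindent\emph{Step 3, a change of level when $\rho_q(\te_0)\to\infty$.} Part (i) implies (ii) for bounded $\rho_q(\te_0)$. Passing to subsequences, it remains to prove that coverage tends to zero when $\rho_q(\te_0)\to\infty$.

For fixed $\epsilon>0$, the inequality $N_{\te_0}(\bk)\le\bk$ shows that
\[
|\{i:|\te_i|>\epsilon\}|\le\frac{ne^{-\bla^2/2}}{\Phi(\epsilon-\bla)}=o(n).
\]
For fixed $\eta\in(0,1)$, the function $\mu\mapsto\mu^q\Phi(\la_{\eta n}-\mu)$ is bounded on $[0,\infty)$, and it does not depend on $n$. So $b_{\te_0}(\eta n)\le n\epsilon^q+o(n)$ for every $\epsilon$, that is, $b_{\te_0}(\eta n)=o(n)$.

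Consider the continuous function $F(K)=b_{\te_0}(K)/(KW_q(\la_K))$. We have $F(\bk)\to\infty$. We also have $F(\eta_nn)\to0$ and $\eta_nn>\bk$, if $\eta_n\to0$ slowly enough. So for any fixed $D>0$ and large $n$, there is $K\in(\bk,\eta_nn)$ with $F(K)=D$. At this level $N\le K$ by Lemma \ref{lem:k}, and Proposition \ref{prop} applies.

\medskip\noindent\emph{Step 4, failure of coverage.} Let $\al_+=\al[2K]$. As in Step 1, $\hal\le\al_+$ with probability tending to one, and we work on this event. By \eqref{tauK}, $\tau(\al_+)>\la$, so $\hat\te_i=0$ whenever $|X_i|\le\la$. By \eqref{Z},
\[
d_q(\hat\te,\te_0)\ge Z=(D+o_P(1))KW_q.
\]
For the radius, \eqref{V2} and Lemma \ref{lem:kkt} with $\eta=1$ give
\[
\sum_{I_3}V_q(\hal,X_i)\le C\la^q\sum_{I_3}a_{\al_+}(X_i)+CK.
\]
By \eqref{I3}, the last sum has mean and variance at most $(1+o(1))K$. Together with \eqref{P4}, this gives $v_q\le C_0KW_q$ with probability tending to one, where $C_0$ depends only on $\ga$ and $q$. By Markov's inequality $\hat r\le v_q/\beta$. Choosing $D>MC_0/\beta$ completes the proof. \qed

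\subsection{Proof of Theorem \ref{thm:hb}}\label{sec:hb}

Let $X_{-i}$ be the data without $X_i$, and let $w_i$ be the posterior mean of $\al$ given $X_{-i}$. Given $X_{-i}$, the law of the $i$th coordinate of the parameter is $(1-w_i)\delta_0+w_i\ga$. So its marginal posterior given $X$ is $\pi_{w_i}(\cdot\given X_i)$. Hence
\[
\hat\te^H_i=\hat\te_{w_i}(X_i),\qquad v_q^H=\sum_iV_q(w_i,X_i).
\]

Take $K=\bk(\te_0)$, so that $N=K$, and let $\al_*=K/(n\bG(\la)+c_n)$. Every fixed multiple of $\al_*$ is admissible. Up to a constant, the log-density of $\al$ given $X_{-i}$ is the concave function
\[
f_i(\al)=(c_n-1)\log(1-\al)+\sum_{j\ne i}\log(1-\al+\al L(X_j)).
\]
It satisfies $|\al(1-\al)f_i'(\al)-\Psi(\al)+c_n\al|\le2$. At $\al=t\al_*$, with $t>0$ fixed, \eqref{adm} and \eqref{P1} therefore give
\[
\al(1-\al)f_i'(\al)=(1-t)K+o_P(K),\qquad\text{uniformly in }i.
\]
Fix $\eta\in(0,1/4)$ and put $\sigma=2\al_*/(\eta K)$. With probability tending to one, for all $i$,
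\[
f_i'((1+\eta)\al_*)\le-1/\sigma,\qquad f_i'((1-\eta)\al_*)\ge1/\sigma.
\]
By concavity, $f_i(\al+u)\le f_i(\al)-u/\sigma$ for $\al\ge(1+\eta)\al_*$ and $u\ge0$. So, given $X_{-i}$, the event $\al>(1+\eta)\al_*+u$ has probability at most $e^{-u/\sigma}$. The same bound holds for $\al<(1-\eta)\al_*-u$. Hence $|w_i-\al_*|\le\eta\al_*+\sigma\le2\eta\al_*$ for all $i$, once $n$ is large.

Now apply \eqref{P2} and \eqref{P3} with $\al_\pm=(1\pm2\eta)\al_*$. Since $\ka(\al_\pm)\sim(1\pm2\eta)n\al_*\bG(\la)$, letting $\eta\to0$ gives the theorem. \qed

\section{Proofs for the excessive-bias conditions}\label{sec:eb}

\begin{proof}[Proof of Corollary \ref{cor:EB}]
\emph{Step 1, upper bound on $\rho_q$.} Let $A\ge1$, and take any sequence $\te_0\in\Theta[s]$, with $\ell$ and $m$ as in \eqref{EB}. For fixed $\eta\in(0,1)$ and $K=(1-\eta)pm$, we have $K\gtrsim\ell$, so $\la_K\le\la_\ell+o(1)$. Therefore $N_{\te_0}(K)\ge(p-o(1))m>K$. By Lemma \ref{lem:k},
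\[
\bk\ge(p-o(1))m\ge(p-o(1))\ell/C_q,\qquad\bla\le\la_\ell+o(1).
\]
Each of the $m$ large entries thus contributes at most $(1-p+o(1))\bla^q$ to $b_q(\te_0)$. The other entries contribute at most
\[
2^{-q/2}D_q\,\ell\la_\ell^q\le(2^{-q/2}C_qD_q/p+o(1))\,\bk\bla^q.
\]
By \eqref{Wq}, $\limsup\rho_q(\te_0)\le M^*$. Theorem \ref{thm:law} gives coverage for $M>M^*$.

\medskip\noindent\emph{Step 2, the size.} Let $K=c_1m$ with $c_1>1+2^{q/2}C_qD_q$. We have $\ell\la_\ell^q\le(C_q+o(1))m\la_K^q$. So at most $(2^{q/2}C_qD_q+o(1))m$ of the entries below $A\la_\ell$ exceed $\la_K/2$. By \eqref{weak}, the remaining small entries contribute $o(m)$ to $N_{\te_0}(K)$. Hence $N_{\te_0}(K)<K$ for large $n$. With Step 1 this gives $\bk\asymp\tilde m$, and Theorem \ref{thm:law}(i) gives the order of $\hat r$.

\medskip\noindent\emph{Step 3, sharpness.} Choose $\sqrt{\log n}\ll\ell\ll s$ and $m=\lceil\ell/C_q\rceil$. For $A\ge1$, let $\te_0$ have $m$ entries equal to $A\la_\ell$ and $\lfloor3^q2^{-q/2}D_q\ell\rfloor$ entries equal to $\la_\ell/3$, the others being zero. Then $\te_0\in\Theta[s]$ for large $n$. By \eqref{weak}, $N_{\te_0}(cm)\sim pm$ for each $c>0$, so $\bk\sim pm$. Moreover
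\[
b_q(\te_0)\sim\big(2^{-q/2}D_q\ell+(1-p)m\big)\la_\ell^q.
\]
Thus $\rho_q(\te_0)\to M^*$, and coverage tends to zero for $M<M^*$.

For $A<1$, keep only the $m$ entries equal to $A\la_\ell$. Then $N_{\te_0}(cm)=o(m)$ for each $c>0$, so $\bk=o(m)$ and $\bk\bla^q=o(m\la_\ell^q)$. On the other hand $b_q(\te_0)\sim mA^q\la_\ell^q$. Hence $\rho_q(\te_0)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
We hide weak signals among the zeros of $\te^\circ$, using the second moment method as in \cite{baraud,nvdg,cs}. Step 3 is what yields the exact constant.

\medskip\noindent\emph{Step 1, an undetectable perturbation.} Put $H=(1-\eta/2)Dk\la_k^q$. We choose $m$ and $\mu\in(0,1]$ such that
\[
m\mu^q=H,\qquad 1\ll m\ll n,\qquad m^2\mu^4=o(n).
\]
For $q\ge2$, take $\mu=1$. For $q<2$, take $m=\epsilon_nn$ with $\epsilon_n\to0$ slowly. Then $m^2\mu^4/n=\epsilon_n^{2-4/q}(H/n^{1-q/4})^{4/q}$, which tends to zero by \eqref{range}.

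Let $\xi=m/(n-k)$. Include each zero coordinate of $\te^\circ$ in a set $S$ independently with probability $\xi$. Obtain $\te$ from $\te^\circ$ by setting $\te_i=\pm\mu$ on $S$, with independent fair signs. Let $\mathbb P$ be the joint law of $(\te,X)$. The likelihood ratio of its $X$--marginal with respect to $P_{\te^\circ}$ has second moment
\[
\big(1+\xi^2(\cosh\mu^2-1)\big)^{n-k}\to1.
\]
So these two laws of $X$ are at total variation distance $o(1)$.

\medskip\noindent\emph{Step 2, the perturbed vector lies in $\Theta_D$.} On an event of $\mathbb P$--probability tending to one, $|S|=(1+o(1))m$. On this event, \eqref{weak} gives $N_\te(ck)\sim k$ for each $c>0$, so $\bk(\te)\sim k$. Also $b_q(\te)\le|S|\mu^q+o(k)=(1+o(1))H$. Hence $\te\in\Theta_D$ for large $n$, and
\begin{equation}\label{mixcov}
\liminf_n\mathbb P\big(d_q(\te,\tilde\te)\le\tilde r\big)\ge1-\beta.
\end{equation}

\noindent\emph{Step 3, no centre is close to $\te$.} Fix $\epsilon\in(0,1)$ and let $\Lambda=2+\epsilon^{-q}$. Put $J=\{i:\te_i^\circ=0,\ |\tilde\te_i|>\epsilon\mu\}$, which is a function of $X$. If $|J|>\Lambda m$ and $|S|\le2m$, then $d_q(\te,\tilde\te)\ge|J\setminus S|\,\epsilon^q\mu^q\ge H$.

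For the other case, note that $\xi_i:=\mathbb P(i\in S\given X)\le2\xi e^{|X_i|}$. Separating the indices with $\xi_i\le\sqrt\xi$ from the others,
\[
\mathbb E\big[|J\cap S|\,\ind{|J|\le\Lambda m}\big]\le\Lambda m\sqrt\xi+m\,P\big(2e^{1+|\veps_1|}>\xi^{-1/2}\big)=o(m).
\]
So when $|J|\le\Lambda m$, we have $d_q(\te,\tilde\te)\ge|S\setminus J|(1-\epsilon)^q\mu^q\ge((1-\epsilon)^q-o_{\mathbb P}(1))H$.

Taking $\epsilon$ small, we find that $d_q(\te,\tilde\te)\ge(1-\eta/2)H\ge(1-\eta)Dk\la_k^q$ with $\mathbb P$--probability tending to one. By \eqref{mixcov}, $\tilde r$ is at least this large with $\mathbb P$--probability at least $1-\beta-o(1)$. Step 1 transfers the bound to $P_{\te^\circ}$.
\end{proof}

\section{Proof of Theorem \ref{thm:risk}}\label{sec:risk}

Put $\la=\la_s$, $W=W_q(\la)$ and $\cR=\max\{s\la^q+k_nW,\,sW\}$. Let $S_0$ be a set of exactly $s$ indices containing the support of $\te_0$, and write $\hat a_i=a_{\hal}(X_i)$. Define
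\[
Y(\al)=\sum_{i\notin S_0}a_\al(X_i)\omega_q(X_i),\qquad Q(\al)=\sum_{i\notin S_0}(\al-a_\al(X_i)).
\]
The coordinates outside $S_0$ contribute exactly $Y(\hal)$ to the posterior loss, and $Y$ is increasing. Fix a small $\eta>0$. The bounds in Steps 1--4 are uniform over $\ell_0[s]$.

\medskip\noindent\emph{Step 1, the signal coordinates.} We have $|\te_i|^q\le(1+\eta)|X_i|^q+C_\eta|\veps_i|^q$, and $\int|u-\te_i|^q\ga_{X_i}(u)du\le C(1+|\veps_i|^q)$. By Lemma \ref{lem:kkt} with $K=s$, the coordinates in $S_0$ contribute at most
\begin{equation}\label{sig}
(1+\eta)^{q+1}\la^q\sum_{i\in S_0}(1-\hat a_i)+C_\eta\sum_{i\in S_0}(1+|\veps_i|^q).
\end{equation}
The second term has mean $O(s)=o(\cR)$.

\medskip\noindent\emph{Step 2, deviation bounds.} By \eqref{kn}, $\la_K\sim\la$ whenever $s\lesssim K\lesssim s\vee k_n$. For such $K$ and $\al=\al[K]$, Lemma \ref{lem:mom} and \eqref{tauK} show that $Y(\al)/(KW)$ and $Q(\al)/K$ have mean $1+o(1)$ and variance $O(1/(K\la^2))$. So
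\begin{equation}\label{YQ}
Y(\al[K])=(1+o_P(1))KW,\qquad Q(\al[K])=(1+o_P(1))K,
\end{equation}
even if $K$ stays bounded.

Let $m_j=2^j(s\vee k_n)$. Fix a small $c_1>0$ with $\al[c_1n]\le\eta$; this weight does not depend on $n$. Let $j_n$ be the largest $j$ with $m_j\le c_1n$. Put $\al^{(j)}=\al[m_j]$ for $1\le j\le j_n$, and $\al^{(j_n+1)}=1$.

For $j\le j_n$ and $c_1$ small enough, Lemma \ref{lem:mom} gives $EQ(\al^{(j)})\ge3m_j/4$ and $\operatorname{Var}Q(\al^{(j)})\le Cm_j$. If $\hal>\al^{(j)}$, then $\Psi(\al^{(j)})>0$, so $Q(\al^{(j)})<s\le m_j/2$. The summands of $Q$ are bounded by one, and Bernstein's inequality yields
\begin{equation}\label{bern}
P_{\te_0}(\hal>\al^{(j)})\le e^{-cm_j}\le e^{-c2^j},\qquad1\le j\le j_n.
\end{equation}
Moreover $\tau(\al^{(j)})\le2\la$ for these $j$, so Lemma \ref{lem:mom} gives
\begin{equation}\label{L2}
\big(EY(\al^{(j)})^2\big)^{1/2}\lesssim m_jW.
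\end{equation}
This also holds for $j=j_n+1$, where the left side is $O(n)$.

\medskip\noindent\emph{Step 3, the null coordinates on a likely event.} Let $K_0=k_n\vee\eta s$ and $\al_0=\al[K_0]\ge\al_n$. By \eqref{YQ} and \eqref{bern}, the event
\[
\cE=\big\{Y(\al_0)\le(1+\eta)K_0W,\ \ Q(\al_0)\ge(1-\eta)K_0,\ \ \hal\le\eta\big\}
\]
has probability tending to one. On $\cE\cap\{\hal\le\al_0\}$, we have $Y(\hal)\le(1+\eta)(k_n+\eta s)W$.

On $\cE\cap\{\hal>\al_0\}$, we use that
\[
\frac{1-\al}{\al}Y(\al)=\sum_{i\notin S_0}(1-a_\al(X_i))L(X_i)\omega_q(X_i),\qquad
\frac{Q(\al)}{\al(1-\al)}=-\sum_{i\notin S_0}B(X_i,\al)
\]
are nonincreasing and nondecreasing in $\al$, respectively. It follows that
\[
\frac{1-\hal}{\hal}Y(\hal)\le\frac{Y(\al_0)}{\al_0}\le\frac{1+\eta}{1-\eta}\,W\frac{Q(\al_0)}{\al_0(1-\al_0)}\le\frac{1+\eta}{1-\eta}\,W\frac{Q(\hal)}{\hal(1-\hal)}.
\]
Here $\Psi(\hal)=0$, so $Q(\hal)\le\sum_{S_0}\hat a_i$. Hence $Y(\hal)\le(1+\eta)(1-\eta)^{-3}W\sum_{S_0}\hat a_i$.

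Since $\la^q(1-\hat a_i)+W\hat a_i\le\la^q\vee W$, in both cases the first term of \eqref{sig} plus $Y(\hal)$ is at most $(1+C\eta)\cR$ on $\cE$.

\medskip\noindent\emph{Step 4, the complementary event.} The first term of \eqref{sig} is $O(\cR)$, so its expectation on $\cE^c$ is $o(\cR)$. For $Y(\hal)$, split according to the position of $\hal$ among the $\al^{(j)}$. The Cauchy--Schwarz inequality, \eqref{bern} and \eqref{L2} give
\[
E[Y(\hal)\mathbf 1_{\cE^c}]\lesssim(s\vee k_n)W\Big(P(\cE^c)^{1/2}+\sum_{j\ge1}2^j\min\{P(\cE^c),e^{-c2^j}\}^{1/2}\Big).
\]
This is $o(\cR)$ by dominated convergence. Letting $\eta\to0$ proves the upper bound.

\medskip\noindent\emph{Step 5, the lower bound.} First let $\te_0$ have $s$ entries equal to $(1-\eta)\la$. For fixed $j$ we have $\tau(\al^{(j)})\sim\la$, so $Ea_{\al^{(j)}}(X_i)\to0$ on $S_0$ by \eqref{step}. By \eqref{bern} with $j$ large, $E\hat a_i\to0$ on $S_0$. These coordinates thus contribute at least $(1-o(1))(1-\eta)^qs\la^q$ to the risk. The others contribute at least $EY(\al_n)$. For the restricted MMLE, $\tau(\al_n)\sim\sqrt{2\log n}\ge\la$, so $EY(\al_n)\ge(1-o(1))k_nW$ by Lemma \ref{lem:mom}. The same bound is trivial when $k_n=0$.

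Next let $\te_0$ have $s$ entries equal to $2\la$, and let $\al=\al[(1-\eta)s]$. By \eqref{step}, $\sum_{S_0}(a_\al(X_i)-\al)=(1-o_P(1))s$. By \eqref{YQ}, $\Psi(\al)=(\eta+o_P(1))s$, so $\hal>\al$ with probability tending to one. On this event $Y(\hal)\ge Y(\al)=(1-\eta+o_P(1))sW$.

Letting $\eta\to0$ in the two examples shows that the maximal risk is at least $(1-o(1))\cR$. \qed

\begin{thebibliography}{99}

\bibitem{acr} K. Abraham, I. Castillo and \'E. Roquain (2024). Sharp multiple testing boundary for sparse sequences. \emph{Ann. Statist.} \textbf{52}. arXiv:2109.13601.

\bibitem{abdj} F. Abramovich, Y. Benjamini, D. L. Donoho and I. M. Johnstone (2006). Adapting to unknown sparsity by controlling the false discovery rate. \emph{Ann. Statist.} \textbf{34}, 584--653.

\bibitem{baraud} Y. Baraud (2002). Non-asymptotic minimax rates of testing in signal detection. \emph{Bernoulli} \textbf{8}, 577--606.

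\bibitem{bn} E. Belitser and N. Nurushev (2020). Needles and straw in a haystack: robust confidence for possibly sparse sequences. \emph{Bernoulli} \textbf{26}, 191--225.

\bibitem{bgt} N. H. Bingham, C. M. Goldie and J. L. Teugels (1987). \emph{Regular Variation}. Cambridge University Press.

\bibitem{cm} I. Castillo and R. Mismer (2018). Empirical Bayes analysis of spike and slab posterior distributions. \emph{Electron. J. Stat.} \textbf{12}, 3953--4001.

\bibitem{cs} I. Castillo and B. Szab\'o (2020). Spike and slab empirical Bayes sparse credible sets. \emph{Bernoulli} \textbf{26}, 127--158. arXiv:1808.07721.

\bibitem{cv} I. Castillo and A. van der Vaart (2012). Needles and straw in a haystack: posterior concentration for possibly sparse sequences. \emph{Ann. Statist.} \textbf{40}, 2069--2101.

\bibitem{djhs} D. L. Donoho, I. M. Johnstone, J. C. Hoch and A. S. Stern (1992). Maximum entropy and the nearly black object. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{54}, 41--81.

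\bibitem{js} I. M. Johnstone and B. W. Silverman (2004). Needles and straw in haystacks: empirical Bayes estimates of possibly sparse sequences. \emph{Ann. Statist.} \textbf{32}, 1594--1649.

\bibitem{ns} R. Nickl and B. Szab\'o (2016). A sharp adaptive confidence ball for self-similar functions. \emph{Stochastic Process. Appl.} \textbf{126}, 3913--3934.

\bibitem{nvdg} R. Nickl and S. van de Geer (2013). Confidence sets in sparse regression. \emph{Ann. Statist.} \textbf{41}, 2852--2876.

\bibitem{song} Q. Song (2020). Bayesian shrinkage towards sharp minimaxity. \emph{Electron. J. Stat.} \textbf{14}, 2714--2741.

\bibitem{vsv} S. van der Pas, B. Szab\'o and A. van der Vaart (2017). Uncertainty quantification for the horseshoe (with discussion). \emph{Bayesian Anal.} \textbf{12}, 1221--1274.

\end{thebibliography}

\end{document}
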